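\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Ac}{\mathcal A}
\newcommand{\ug}{\mathfrak u}
\newcommand{\g}{\mathfrak g}
\newcommand{\bg}{\mathfrak b}
\newcommand{\dg}{\mathfrak d}
\newcommand{\eg}{\mathfrak e}
\newcommand{\lf}{\mathfrak l}
\newcommand{\nf}{\mathfrak n}
\newcommand{\mf}{\mathfrak m}
\newcommand{\pf}{\mathfrak p}
\newcommand{\sg}{\mathfrak s}
\newcommand{\Lg}{\mathfrak L}
\newcommand{\Ig}{\mathfrak I}
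\newcommand{\LL}{\operatorname{L}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\de}{\mathrm{d}}

\begin{document}

\title[Classification of Banach Poisson--Lie structures]{Classification of Banach Poisson--Lie structures on unitary groups, and the restricted Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the first part we study the modified classical Yang--Baxter equation for skew-Hermitian operators on a separable Hilbert space. We find all skew-symmetric solutions whose values commute modulo compact operators. Each of them is given by the triangular truncation along a maximal chain of closed subspaces, which may be continuous, together with a commutative twist. The same method determines all Iwasawa decompositions of the Schatten Lie algebras, and shows that the trace class operators and the compact operators have none.

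In the second part we classify all Poisson--Lie group structures on the Schatten unitary groups $\U_p(\Hc)$, $1<p<\infty$. This is the infinite-dimensional counterpart of Soibelman's theorem for compact groups. On the restricted unitary group and on the full unitary group, every Poisson--Lie structure defined on the predual bundle is a coboundary, and the classification holds exactly when the $r$-matrix has commuting values in the Calkin algebra. Finally we determine the Poisson homogeneous structures of the restricted Grassmannian, and characterize the Poisson--Lie structure related to the KdV hierarchy by its symmetries.

\smallskip
\noindent{\it Keywords:} Poisson--Lie groups; Yang--Baxter equation; nests; Iwasawa decomposition; Schatten ideals; restricted Grassmannian.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The theory of Poisson--Lie groups \cite{Dr83} has two basic classification theorems. Belavin and Drinfel'd described the factorizable structures on complex simple groups \cite{BD84}. For a compact simple group, Soibelman described all structures \cite{So90,LS91}: each one is conjugate to a multiple of the Lu--Weinstein structure \cite{LW90}, twisted by a bivector on a maximal torus.

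Banach Poisson--Lie groups were defined by Tumpach \cite{Tu20}, building on the Banach Poisson geometry of \cite{OR03}. She constructed such structures on the Schatten unitary groups $\U_p(\Hc)$, $1<p\leq 2$, and on the restricted unitary group $\U_{\res}(\Hc)$. From the latter she obtained a Bruhat-Poisson structure on the restricted Grassmannian, for which the KdV flows of \cite{SW85} are part of a Poisson action. These structures all come from one orthonormal basis indexed by $\mathbb Z$, and one would like to know what else there is.

\begin{question}
What are all the Poisson--Lie structures on the unitary groups of a Hilbert space? Which Poisson structures on the restricted Grassmannian are homogeneous under them?
\end{question}

The finite-dimensional proof does not carry over, for the following reasons.
\begin{itemize}
\item The $r$-matrix need not be a bounded operator on the Lie algebra, even for the Hilbert Lie group $\U_2(\Hc)$.
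\item The theorems of Levi and Lie are not available. The dual Lie algebra may consist of quasinilpotent operators, so that no maximal torus and no roots are attached to the structure.
\end{itemize}

Since \cite{Tu20}, the standard structure has been constructed on the full unitary group \cite{TG23}, and Lax equations in the Banach setting have been studied in \cite{GT25}. Rahangdale \cite{Ra26} proved that Banach Lie bialgebras integrate on simply connected groups. Iwasawa decompositions of Schatten Lie algebras were constructed from triangular truncations by Belti\c t\u a \cite{Be09}, and a continuous triangular splitting underlies Zakharevich's description of the second Gelfand--Dickey bracket \cite{Z94}. To our knowledge, no classification has been obtained for any of these groups.

The paper has two parts. Part~1 is about the Yang--Baxter equation. In Section~1 we attach an $r$-matrix $J_\Nc$ to every \emph{maximal nest} $\Nc$, that is, to every maximal chain of closed subspaces of $\Hc$. It multiplies the strictly upper and strictly lower triangular parts of an operator by $i$ and $-i$. In Section~2 we study the double of an arbitrary solution. In Section~3 we produce invariant subspaces, and there we use the theorem of Shulman and Turovskii on Lie algebras of Volterra operators \cite{ST00}. Section~4 contains the classification of $r$-matrices and the following result.

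\begin{theorem}[Theorem~\ref{iwasawa}]
For $1<p<\infty$, every closed real Lie subalgebra of $\LL_p(\Hc)$ complementary to $\ug_p(\Hc)$ is triangular with respect to a unique maximal nest, and contains all strictly triangular operators of $\LL_p(\Hc)$. In the trace class, and in the compact operators, no closed subalgebra is complementary to the skew-Hermitian part.
\end{theorem}

Part~2 turns to groups. We write a Poisson tensor in the right trivialization, as a map $\Pi$ from the group to skew-symmetric operators, and we set $\langle x,y\rangle=-\Tr xy$. The rank one projections onto the gaps of a maximal nest are denoted by $P_\alpha$. Section~5 gives our main result.

\begin{theorem}[Theorem~\ref{main}]
Let $1<p<\infty$. The Poisson--Lie structures on $\U_p(\Hc)$ are exactly those given by $\Pi(g)=\Ad_g\circ R\circ\Ad_g^{-1}-R$ with
$$
Rx=\lambda J_\Nc x+\sum_{\alpha,\beta}t_{\alpha\beta}\,\langle x,iP_\alpha\rangle\, iP_\beta ,
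$$
where $\lambda\geq0$, $\Nc$ is a maximal nest, and $(t_{\alpha\beta})$ is a real skew-symmetric matrix such that $\sup_\alpha\sum_\beta|t_{\alpha\beta}|^p<\infty$. When $\lambda>0$, the triple $(\lambda,\Nc,t)$ is determined by the structure.
\end{theorem}

In finite dimensions all complete flags are conjugate. Here every countably infinite total order gives its own conjugacy class of structures, and continuous nests give further ones. For the restricted unitary group, Sections~5 and~6 give the following.

\begin{theorem}[Theorems~\ref{coboundary}, \ref{main} and \ref{grass}]
Consider a Poisson--Lie structure on $\U_{\res}(\Hc)$, defined on the subbundle of the cotangent bundle used in \cite{Tu20}.
\begin{enumerate}
\item It is the coboundary of a unique $r$-matrix $R$.
\item The values of $R$ commute modulo compact operators if and only if $R=\lambda J_\Nc+T$, where $\lambda\geq 0$, $\Nc$ is a maximal nest, and the values of $T$ commute with each other and with $\Nc$.
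\item The Poisson structures on the restricted Grassmannian for which the action of $\U_{\res}(\Hc)$ is Poisson form an affine line, given explicitly in terms of $R$.
\end{enumerate}
\end{theorem}

We do not know whether the condition in (2) can fail, so for $\U_{\res}(\Hc)$ our classification is conditional (see Remark~\ref{open}). For $\U_p(\Hc)$ no condition is needed.

\part{The Yang--Baxter equation for operators on a Hilbert space}

This Part concerns Lie algebras of operators only. The result needed in Part~2 is Theorem~\ref{classification}.

\section{$r$-matrices and maximal nests}

We fix the notation and describe the solutions which will turn out to be the only ones.

\subsection{Notation}
Let $\Hc$ be a complex separable infinite-dimensional Hilbert space. We write $\LL_\infty$, $\Kc$ and $\LL_p$ for the bounded operators, the compact operators and the Schatten classes on $\Hc$. The skew-Hermitian parts of $\LL_\infty$ and $\LL_p$ are $\ug$ and $\ug_p$, and $\ug_0$ is the space of skew-Hermitian operators of finite rank. The letter $E$ always denotes a finite-dimensional subspace of $\Hc$. Elements of $\ug(E)$ and $\U(E)$ are extended to $E^\perp$ by $0$ and by $\Id$ respectively. The pairing $\langle x,y\rangle=-\Tr xy$ satisfies $\langle[x,y],z\rangle=\langle[z,x],y\rangle$.

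\subsection{Definition of $r$-matrices}
Let $R:\ug_1\to\ug$ be a bounded linear map. Its complex linear extension $\LL_1\to\LL_\infty$, also denoted by $R$, commutes with taking adjoints. Set $[x,y]_R=[Rx,y]+[x,Ry]$. The \textbf{modified classical Yang--Baxter equation} \cite{STS83} with constant $c\in\mathbb R$ is
\begin{equation}\label{YB}
[Rx,Ry]-R[x,y]_R=c\,[x,y],\qquad x,y\in\ug_1 .
\end{equation}
We call $R$ \textbf{skew} if $\langle Rx,y\rangle=-\langle x,Ry\rangle$. In that case the pairing of the left hand side of \eqref{YB} with $z$ is the alternating form
$$
\Phi_R(x,y,z)=\langle[Rx,Ry],z\rangle+\langle[Ry,Rz],x\rangle+\langle[Rz,Rx],y\rangle ,
$$
so that \eqref{YB} reads $\Phi_R(x,y,z)=c\langle[x,y],z\rangle$.

\begin{definition}
An \textbf{$r$-matrix} is a bounded skew solution $R:\ug_1\to\ug$ of \eqref{YB}. It is \textbf{essentially abelian} if $[Rx,Ry]$ is compact for all $x,y$.
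\end{definition}

\subsection{Maximal nests}\label{nests}
A \textbf{maximal nest} is a maximal chain $\Nc$ of closed subspaces of $\Hc$. Equivalently, $\Nc$ is a chain which contains $0$ and $\Hc$, is stable under intersections and closed unions, and satisfies $\dim N\ominus M=1$ whenever $M\subset N$ are consecutive \cite{Da88}. The projections $P_\alpha$ onto these gaps are the \textbf{atoms} of $\Nc$. There may be none. We set $Da=\sum_\alpha P_\alpha aP_\alpha$.

Let $P_N$ be the orthogonal projection onto $N$, and let $\Nc'$ be the commutant of $\{P_N:N\in\Nc\}$. A \textbf{corner} is a finite rank operator $y$ such that $y=P_NyP_N^\perp$ for some $N\in\Nc$. Denote by $\nf_+$ the closed span of the corners in $\LL_2$, and by $\nf_-$ the space of adjoints of elements of $\nf_+$. Both spaces are subalgebras and $\Nc'$-bimodules.

\begin{lemma}\label{nestlemma}
Let $\Nc$ be a maximal nest.
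\begin{enumerate}
\item Every compact operator $a\in\Nc'$ satisfies $a=Da$. In particular such operators commute with each other.
\item There is an orthogonal decomposition $\LL_2=\nf_+\oplus D\LL_2\oplus\nf_-$.
\item A closed subspace invariant under all corners belongs to $\Nc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $a$ is Hermitian. An eigenspace for a non-zero eigenvalue is finite-dimensional, so it is spanned by common eigenvectors of the $P_N$. For such a vector $v$, the largest element of $\Nc$ orthogonal to $v$ and the smallest one containing $v$ are consecutive. Hence $v$ spans the range of an atom.

(2) The three spaces are mutually orthogonal. An operator orthogonal to $\nf_+$ and $\nf_-$ commutes with every $P_N$, and (1) applies.

(3) Let $W$ be invariant and let $N\in\Nc$. If $W\not\subset N$, the corners $P_NyP_N^\perp$ send a suitable vector of $W$ to every vector of $N$, so $N\subset W$. Thus $W$ is comparable with all elements of the maximal chain $\Nc$.
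\end{proof}

\begin{definition}
The operator $J_\Nc$ on $\LL_2$ is equal to $\pm i$ on $\nf_\pm$ and to $0$ on $D\LL_2$. A \textbf{twist} of $\Nc$ is a bounded skew map $T:\ug_1\to\ug$ whose values lie in $\Nc'$ and commute with each other.
\end{definition}

The operator $J_\Nc$ is skew and preserves $\ug_2$. The values of $J_\Nc+i$ leave every element of $\Nc$ invariant. We will use two classical facts \cite{GK70,Da88}. For $1<p<\infty$, Matsaev's theorem says that $J_\Nc$ is bounded on $\LL_p$, and that $\LL_p=\nf^p_+\oplus D\LL_p\oplus\nf^p_-$, where $\nf_+^p$ is the closed span of the corners in $\LL_p$ and $\nf^p_-$ is its adjoint. On the other hand, the triangular truncations of $n\times n$ matrices are not bounded uniformly in $n$, either for the trace norm or for the operator norm.

\subsection{Examples of $r$-matrices}

\begin{proposition}\label{examples}
Let $\Nc$ be a maximal nest, $\lambda\in\mathbb R$, and $T:\ug_1\to\ug$ a bounded skew map with values in $\Nc'$. Then
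$$
\Phi_{\lambda J_\Nc+T}(x,y,z)=\lambda^2\langle[x,y],z\rangle+\Phi_T(x,y,z).
$$
In particular, if $T$ is a twist, then $\lambda J_\Nc+T$ is an essentially abelian $r$-matrix with constant $c=\lambda^2$.
\end{proposition}

\begin{proof}
Write $J=J_\Nc$. The identity $[Jx,Jy]-J[x,y]_J=[x,y]$ is checked on the summands of Lemma~\ref{nestlemma}(2). It follows from $[\nf_\pm,\nf_\pm]\subset\nf_\pm$, from $[D\LL_2,\nf_\pm]\subset\nf_\pm$ and from the commutativity of $D\LL_2$.

The terms linear in $\lambda$ form the cyclic sum of $\langle[Tx,Jy],z\rangle+\langle[Jz,Tx],y\rangle$. Since $J$ commutes with $\ad_{Tx}$, one has
$$
\langle[Tx,Jy],z\rangle=-\langle[Tx,y],Jz\rangle=-\langle[Jz,Tx],y\rangle,
$$
so these terms vanish. Finally $\Phi_T=0$ for a twist, and the values of $J$ are compact.
\end{proof}

\begin{example}
An orthonormal basis indexed by a countable totally ordered set defines a maximal nest, made of the closed spans of the initial segments. The ordered set is recovered as the set of atoms, so different order types give nests which are not unitarily equivalent.
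\end{example}

\begin{example}\label{volterra}
In $\Hc=L^2([0,1],\mathbb C^m)$, the subspaces $L^2([0,t],\mathbb C^m)$ form a maximal nest without atoms. The operator $J_\Nc$ multiplies an integral kernel $x(s,t)$ by $i\operatorname{sign}(t-s)$. Different values of $m$ give non-isomorphic algebras $\Nc'$, hence inequivalent nests.
\end{example}

\section{The double of a solution}\label{double}

In this Section, $R:\ug_1\to\ug$ is a bounded solution of \eqref{YB}. It is assumed to be skew only in Theorem~\ref{sign}.

\subsection{Transversality in the double}
Let $\Ac=\LL_\infty\oplus j\LL_1$, where $j$ is a central symbol with $j^2=-c$ and $j^*=j$. For a norm equivalent to $\|a\|_\infty+\|x\|_1$, this is a complex unital Banach algebra with involution. Its skew-Hermitian part is the real Lie algebra $\dg=\ug\oplus j\ug_1$. Since
$$
[Rx+jx,Ry+jy]=[Rx,Ry]-c[x,y]+j[x,y]_R,
$$
equation \eqref{YB} says that
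$$
\lf=\{Rx+jx:x\in\ug_1\}
$$
is a Lie subalgebra of $\dg$. It is closed, and $\dg=\lf\oplus\ug$. We denote by $\mathrm{pr}$ the corresponding projection onto $\ug$.

The next Lemma is the analogue of the completeness of dressing vector fields on a compact group \cite{LW90,Ma90}. Boundedness of the unitary group takes the place of compactness.

\begin{lemma}\label{transversal}
For every $w\in\dg$, one has $\dg=\lf\o\plus e^{w}\ug\, e^{-w}$.
\end{lemma}

\begin{proof}
Consider the differential equation $k'=\mathrm{pr}(kwk^*)\,k$ in $\LL_\infty$, with $k(0)=\Id$. Since $\mathrm{pr}$ takes skew-Hermitian values, $k(t)$ is unitary. The right hand side is a continuous polynomial in $k$ and $k^*$, so this bounded solution exists for all $t$.

Set $l=e^{tw}k^{-1}$. Then
$$
l^{-1}l'=kwk^{-1}-\mathrm{pr}(kwk^{-1})\in\lf .
$$
Thus $\Ad_l$ solves a linear differential equation whose coefficients preserve the closed subspaces $\lf$ and $\dg$, and it maps each of them onto itself. Moreover $\Ad_l\ug=e^{tw}\ug\, e^{-tw}$. It remains to apply $\Ad_{l(1)}$ to $\dg=\lf\oplus\ug$.
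\end{proof}

\subsection{The sign of the constant}
The case $c<0$ is excluded by the third cohomology of $\operatorname{SU}(2)$. The computation below is a form of the Polyakov--Wiegmann identity.

\begin{theorem}\label{sign}
The constant $c$ of an $r$-matrix is non-negative.
\end{theorem}

\begin{proof}
Otherwise we may rescale $R$ so that $c=-1$. The map $a+jx\mapsto(a+x,a-x)$ identifies $\Ac$ with the algebra of pairs $(a_+,a_-)$ of bounded operators such that $a_+-a_-\in\LL_1$. Under this map $\ug$ is embedded diagonally. For $a=Rx+jx$ and $b=Ry+jy$ in $\lf$, skewness gives
\begin{equation}\label{isotropy}
\Tr(a_+b_+-a_-b_-)=2\Tr\big((Rx)y+x(Ry)\big)=0 .
\end{equation}

Fix $E$ of dimension $2$. For $g\in\operatorname{SU}(E)$, the pair $(g,\Id)$ is of the form $e^w$ with $w\in\dg$. The map
$$
\Lambda_g:\dg\to\ug_1,\qquad (a_+,a_-)\mapsto a_+-ga_-g^{-1},
$$
is onto, with kernel $e^w\ug\,e^{-w}$. By Lemma~\ref{transversal}, it restricts to an isomorphism from $\lf$ onto $\ug_1$, which depends smoothly on $g$. Set $\theta=\de g\,g^{-1}$, and let $\alpha=(\alpha_+,\alpha_-)$ be the smooth $\lf$-valued $1$-form on $\operatorname{SU}(E)$ such that $\Lambda_g\alpha=\theta$. Products of forms are wedge products.

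Differentiating $\de g=\alpha_+g-g\alpha_-$, one gets
$$
(\de\alpha_+-\alpha_+^2)\,g-g\,(\de\alpha_--\alpha_-^2)=0 .
$$
The $2$-forms $\de\alpha$ and $\alpha^2$ take values in $\lf$, on which $\Lambda_g$ is injective. Hence $\de\alpha=\alpha^2$. One also has $\de\theta=\theta^2$.

Equation \eqref{isotropy}, applied to $\alpha$ and $\alpha^2$, gives $\Tr(\alpha_+^3-\alpha_-^3)=0$. For bounded $a$, the operator $gag^{-1}-a=[g-\Id,ag^{-1}]$ has trace zero. So we may replace $\alpha_-$ by $g\alpha_-g^{-1}=\alpha_+-\theta$, and obtain
$$
0=\Tr\theta^3-3\Tr\theta^2\alpha_++3\Tr\theta\alpha_+^2=\Tr\theta^3-3\,\de\Tr\theta\alpha_+ .
$$
Since $\Tr\theta^3$ is a volume form on $\operatorname{SU}(2)$, this contradicts Stokes' theorem.
\end{proof}

\subsection{Elements of finite rank}
We say that $a+jx\in\Ac$ has \textbf{finite rank} if $a$ and $x$ do. Such elements form a self-adjoint ideal of $\Ac$. A Lie algebra is \textbf{locally solvable} if each finite subset lies in a finite-dimensional solvable subalgebra.

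\begin{proposition}\label{solvable}
If $c\geq0$, the finite rank elements of $\lf+i\lf$ form a locally solvable Lie algebra.
\end{proposition}

\begin{proof}
It suffices to show that $\lf\cap\dg(E)$ is solvable for every $E$, where $\dg(E)=\ug(E)\oplus j\ug(E)$. If it is not, then by Levi's theorem it contains a copy of $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\mathbb R)$. Each of these has a non-zero element $w$ which is diagonalizable, with eigenvalues in $i\mathbb Z$, in every finite-dimensional complex representation. Since $\dg(E)$ generates a finite-dimensional subalgebra of $\Ac$, we get $e^{2\pi w}=1$. Let us show that $w\in e^{v}\ug\,e^{-v}$ for some $v\in j\ug(E)$. This contradicts Lemma~\ref{transversal}.
\begin{itemize}
\item If $c>0$, the substitution $j\mapsto i\sqrt c$ identifies $\dg(E)$ with the real Lie algebra $\mathfrak{gl}(E)$, and $j\ug(E)$ with the Hermitian operators. A circle subgroup of $\operatorname{GL}(E)$ preserves an inner product. It is therefore conjugated into $\U(E)$ by the exponential of a Hermitian operator.
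\item If $c=0$, write $w=a+jx$. The equation $e^{2\pi w}=1$ gives $e^{2\pi a}=\Id$ and $\int_0^{2\pi}e^{sa}xe^{-sa}\,\de s=0$. Hence $x=[y,a]$ for some $y\in\ug(E)$, and $w=e^{jy}ae^{-jy}$.\qedhere
\end{itemize}
\end{proof}

\section{Invariant subspaces}

We now pass from the finite rank elements to all compact ones. A set of operators on a Hilbert space $V$ is \textbf{irreducible} if $0$ and $V$ are its only closed invariant subspaces.

\subsection{Irreducible Lie algebras of operators}
We use the following solution of a problem of Wojty\'nski.

\begin{theorem}[Shulman--Turovskii \cite{ST00}]\label{ST}
A complex Lie algebra of compact quasinilpotent operators on a complex Hilbert space of dimension greater than one is not irreducible.
\end{theorem}

For Lie algebras of compact operators, results of the next kind are found in \cite{ST05}. We need to allow non-compact operators, and we give a direct proof.

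\begin{lemma}\label{ideal}
Let $\Lg$ be an irreducible complex Lie algebra of bounded operators on $V$. Let $\Ig$ be a locally solvable ideal of $\Lg$ consisting of finite rank operators. Then $\Ig$ consists of scalars.
\end{lemma}

\begin{proof}
\begin{itemize}
\item Let $\Ig_0\subset\Ig$ be an ideal of $\Lg$ such that every non-empty product of elements of $\Ig_0$ has trace zero. Let us show that $\Ig_0=0$.

Suppose that $0\neq x\in\Ig_0$, and let $\Gamma$ be the group generated by $\exp\Lg$. By a word of length $m$ we mean a product of $m$ operators of the form $\gamma x\gamma^{-1}$, $\gamma\in\Gamma$. These factors have finite rank and lie in the trace norm closure of $\Ig_0$. So all powers of a word have trace zero, and every word is nilpotent.

For $v\neq0$ the span of $\Gamma v$ is dense in $V$, so $\gamma x\gamma^{-1}v\neq0$ for some $\gamma$. Hence there are non-zero words of every length. The maximal rank $k_m\geq1$ of a word of length $m$ is non-increasing in $m$. Choose $m$ with $k_m=k_{2m}=:k$, and words $W_0,W_1$ of length $m$ such that $W_0W_1$ has rank $k$.

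Any two elements of $\Gamma$ are joined by an entire curve $s\mapsto e^{sa_1}\cdots e^{sa_n}\gamma$ in $\Gamma$. So there is an entire curve $W(s)$ of words of length $m$ with $W(0)=W_0$ and $W(1)=W_1$. The word $W(s)W(1-s)$ has rank $k$ at $s=0$, hence for all $s$ outside a closed discrete subset of $\mathbb C$. The same then holds for $W(1-s)W(s)$. Take $s$ for which both have rank $k$. Then $W(s)$ and $W(1-s)$ have rank $k$, and each is injective on the range of the other. Therefore $W(s)W(1-s)$ maps the range of $W(s)$ bijectively onto itself. This is impossible for a nilpotent operator.

\item By Lie's theorem, the first point applies to $\Ig_0=[\Ig,\Ig]$. So $\Ig$ is abelian. Let $a\in\Lg$, $x\in\Ig$, and let $w$ be a possibly empty product of elements of $\Ig$. Then $\Tr[a,x]w=\Tr a[x,w]=0$, so the first point also applies to $\Ig_0=[\Lg,\Ig]$. Thus $\Ig$ is central. Each of its elements has an eigenspace, which is invariant under $\Lg$ and hence equal to $V$.\qedhere
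\end{itemize}
\end{proof}

\subsection{Triangularization of the dual Lie algebra}
Let $R:\ug_1\to\ug$ be a bounded solution of \eqref{YB}, not necessarily skew, with $c=\lambda^2$ and $\lambda\geq0$. The substitutions $j\mapsto\pm i\lambda$ are algebra morphisms from $\Ac$ to $\LL_\infty$. Hence the maps $R_\pm=R\pm i\lambda$ satisfy
\begin{equation}\label{morphism}
[R_\pm x,R_\pm y]=R_\pm[x,y]_R,\qquad x,y\in\LL_1 .
\end{equation}
Set $\sg=\{x\in\LL_1:Rx\in\Kc\}$. By \eqref{YB}, this closed subspace is stable under $[\cdot,\cdot]_R$. In the next proof, Riesz projections are used to produce finite rank elements, an idea which goes back to Wojty\'nski \cite{Wo77}.

\begin{theorem}\label{triangular}
Let $M\subset N$ be closed subspaces invariant under $R_+(\sg)$, with $\dim N\ominus M\geq2$. Then some closed invariant subspace lies strictly between them. Consequently $R_+(\sg)$ leaves all elements of some maximal nest invariant.
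\end{theorem}

\begin{proof}
The second assertion follows by applying the first to a maximal chain of invariant subspaces. To prove the first, consider the closed complex Lie subalgebra $\eg=\{Rx+jx:x\in\sg\}$ of $\Ac$. Set $V=N\ominus M$, and let $\varphi(Rx+jx)$ be the compression of $R_+x$ to $V$. Then $\varphi$ is a continuous representation of $\eg$ by compact operators. Suppose that it is irreducible. By Proposition~\ref{solvable} and Lemma~\ref{ideal}, it maps finite rank elements to scalars.
\begin{itemize}
\item Fix $u=Rx+jx\in\eg$, and let us describe its spectrum in $\Ac$. If $\lambda>0$, the two substitutions identify $\Ac$ with the pairs of bounded operators whose difference is trace class. If $\lambda=0$, the ideal $j\LL_1$ has square zero. In both cases the spectrum of $u$ is the union of the spectra of the compact operators $R_\pm x$.

For a part of this spectrum not containing $0$, the Riesz idempotent $f$ of $u$ has finite rank. This is clear if $\lambda>0$. If $\lambda=0$, write $f=f_0+jf_1$. Then $f_0$ has finite rank, and $f_1=f_0f_1+f_1f_0$.

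\item The spectra of $\ad u$ on $\Ac$ and of $\ad\varphi(u)$ on $\LL_\infty(V)$ are countable, because each is contained in a set of differences of spectral values. Let $\varepsilon>0$ be such that the circle $|\zeta|=\varepsilon$ avoids both, and set
$$
Q=\frac1{2\pi i}\oint_{|\zeta|=\varepsilon}(\zeta-\ad u)^{-1}\,\de\zeta .
$$
The resolvent set of $\ad u$ is connected, so $Q$ preserves $\eg$.

Let us show that $v-Qv$ has finite rank for every $v\in\eg$. Let $f$ be the Riesz idempotent of $u$ for the spectral values of modulus greater than $\varepsilon/3$. The projection $a\mapsto(1-f)a(1-f)$ commutes with $\ad u$. On its range, $\ad u$ has spectral radius at most $2\varepsilon/3$, so $Q$ is the identity there. Hence $(1-f)(v-Qv)(1-f)=0$, which proves the claim.

\item Let us show that the spectrum of $\varphi(u)$ is a single point. Otherwise it has an isolated point $\mu$ whose Riesz projection $e$ is neither $0$ nor $\Id$. Choose $\varepsilon$ as above, smaller than the distance from $\mu$ to the rest of the spectrum. For $v\in\eg$ one has
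$$
\varphi(Qv)=\frac1{2\pi i}\oint_{|\zeta|=\varepsilon}(\zeta-\ad\varphi(u))^{-1}\varphi(v)\,\de\zeta .
$$
On $e\LL_\infty(V)(1-e)$ and on $(1-e)\LL_\infty(V)e$, the operator $\ad\varphi(u)$ has no spectrum in the disc $|\zeta|\leq\varepsilon$. So $\varphi(Qv)$ commutes with $e$. Since $\varphi(v-Qv)$ is a scalar, every $\varphi(v)$ commutes with $e$. This contradicts irreducibility.
\end{itemize}
If $V$ is infinite-dimensional, every $\varphi(u)$ is therefore quasinilpotent, contrary to Theorem~\ref{ST}. If $V$ is finite-dimensional, every $\ad\varphi(u)$ is nilpotent, and the theorems of Engel and Lie give an invariant line. This is again a contradiction.
\end{proof}

\section{Classification of $r$-matrices and of Iwasawa decompositions}

Both classifications follow by comparing a solution $R$ with the operator $J_\Nc$ of a nest invariant under $R_+$.

\subsection{Essentially abelian $r$-matrices}

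\begin{theorem}\label{classification}
The essentially abelian $r$-matrices are exactly the operators $R=\lambda J_\Nc+T$, where $\lambda\geq0$, $\Nc$ is a maximal nest and $T$ is a twist of $\Nc$. The operator $R$ determines $\lambda$ and $T$. If $\lambda>0$, it also determines $\Nc$.
\end{theorem}

\begin{proof}
One inclusion is Proposition~\ref{examples}. Let $R$ be an essentially abelian $r$-matrix. By Theorem~\ref{sign}, $c=\lambda^2$ with $\lambda\geq0$. By \eqref{YB}, $[x,y]_R\in\sg$ for all $x,y\in\LL_1$. So by \eqref{morphism}, the Lie algebra $\pf=R_+(\LL_1)$ satisfies
\begin{equation}\label{derived}
[\pf,\pf]\subset R_+(\sg).
\end{equation}
\begin{itemize}
\item Suppose that $\lambda=0$. The space $R(\sg)$ is self-adjoint, so by Theorem~\ref{triangular} it commutes with a maximal nest. By Lemma~\ref{nestlemma}(1), it is commutative. Hence the derived algebra of $R(\ug_1)$ is abelian.

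For skew-Hermitian $b$, the relation $[b,[b,a]]=0$ implies $[b,a]=0$, because $e^{tb}ae^{-tb}=a+t[b,a]$ is bounded in $t$. A first application shows that the derived algebra is central in $R(\ug_1)$. A second one shows that $R(\ug_1)$ is abelian. By the spectral theorem, a maximal chain of subspaces invariant under $R(\ug_1)$ is a maximal nest. The operator $R$ is a twist of this nest.

\item Suppose that $\lambda>0$, and let $\Nc$ be a maximal chain of closed subspaces invariant under $\pf$. Let us show that $\Nc$ is a maximal nest. By skewness, $\Tr(R_+x)y=-\Tr x(R_-y)$. So if $y\in\LL_1$ annihilates $\pf$ for the trace pairing, then $R_-y=0$, and
\begin{equation}\label{coisotropic}
y=(2i\lambda)^{-1}R_+y\in\pf .
\end{equation}

Suppose that $\Nc$ has a gap $V$ of dimension at least $2$. The compression $\Lg$ of $\pf$ to $V$ is an irreducible Lie algebra. Let $\Ig$ be the space of finite rank operators on $V$ which annihilate $\Lg$. By \eqref{coisotropic} it is contained in $\Lg$, and it is an ideal by invariance of the trace. The trace form vanishes on $\Ig$, so $\Ig$ is locally solvable by Cartan's criterion. By Lemma~\ref{ideal}, it consists of scalars.

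By \eqref{derived} and Theorem~\ref{triangular}, there is an orthogonal projection $P\neq0,\Id$ on $V$ whose range is invariant under $[\Lg,\Lg]$. Let $y=PyP^\perp$ have finite rank, and let $a\in\Lg$. For all $b\in\Lg$ one has $\Tr[y,a]b=\Tr y[a,b]=0$. So $[y,a]$ belongs to $\Ig$. Being a scalar of trace zero, it vanishes. The equality $ay=ya$ for all such $y$ shows that $a$ preserves the range of $P$. This contradicts irreducibility.

\item Still with $\lambda>0$, set $T=R-\lambda J_\Nc=R_+-\lambda(J_\Nc+i)$. For $x\in\ug_1$, the operator $Tx$ is skew-Hermitian and leaves each element of $\Nc$ invariant. So it lies in $\Nc'$. By Proposition~\ref{examples}, $\Phi_T=0$. Thus $T$ is an essentially abelian $r$-matrix with constant $0$. By the first point its values commute, so it is a twist of $\Nc$.

\item Let us prove uniqueness. Suppose that $R=\lambda J_\Nc+T$. Then $\lambda=\sqrt c$, and $T=R$ if $\lambda=0$. Let $\lambda>0$. A corner $y$ annihilates $\Nc'$, so $Ty=0$ by skewness, and $R_+y=2i\lambda y$. By Lemma~\ref{nestlemma}(3), $\Nc$ is the set of all closed subspaces invariant under $R_+(\LL_1)$.\qedhere
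\end{itemize}
\end{proof}

\subsection{Iwasawa decompositions}
The failure of the usual Iwasawa decomposition for trace class operators is one of the main obstacles met in \cite{Tu20}. The next Theorem shows that no other choice of subalgebra removes it.

\begin{theorem}\label{iwasawa}
\begin{enumerate}
\item Let $1<p<\infty$. The closed real Lie subalgebras $\bg$ such that $\LL_p=\ug_p\oplus\bg$ are exactly
$$
\bg=\nf_+^p\oplus\{ih+Th:h\in D\ug_p\},
$$
where $\Nc$ is a maximal nest and $T$ is a bounded real linear operator on $D\ug_p$. The pair $(\Nc,T)$ is determined by $\bg$.
\item Neither $\LL_1$ nor $\Kc$ has a closed real Lie subalgebra complementary to its skew-Hermitian part.
\end{enumerate}
\end{theorem}

\begin{proof}
The spaces in (1) are complementary subalgebras by Matsaev's theorem, and uniqueness follows from Lemma~\ref{nestlemma}(3).

Conversely, let $\bg$ be a complementary subalgebra in one of the ideals of the statement. Then $\bg=\{Rx+ix\}$ for a bounded operator $R$ on the skew-Hermitian part, and $R$ satisfies \eqref{YB} with $c=1$. Apply Theorem~\ref{triangular} to the restriction of $R$ to $\ug_1$, for which $\sg=\LL_1$. We get a maximal nest $\Nc$ invariant under $R_+(\LL_1)$. As in the previous proof, $T=R-J_\Nc$ maps $\ug_1$ into $\Nc'$. Its values are compact, so $T=DT=DR$.

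It follows that $J_\Nc=R-DR$ is bounded for the norm of the ideal. Choose $N_0\subsetneq\dots\subsetneq N_n$ in $\Nc$ and unit vectors $e_k\in N_k\ominus N_{k-1}$. Then $J_\Nc$ multiplies $|e_k\rangle\langle e_l|$ by $i\operatorname{sign}(l-k)$ for $k\neq l$. As $n$ is arbitrary, this excludes $\LL_1$ and $\Kc$, and proves (2).

Now let $1<p<\infty$. By density, $R=J_\Nc+T$ on $\LL_p$. It remains to show that $T$ vanishes on $\nf_+^p$, since it then vanishes on $\nf^p_-$ as well. The map $D$ is multiplicative on the operators leaving $\Nc$ invariant and on their adjoints, and its range is commutative. So \eqref{morphism} gives $DR_\pm[x,y]_R=0$, whence $T[x,y]_R=0$ for all $x,y\in\LL_p$.
\begin{itemize}
\item For $y\in\nf^p_+$ one has $[P_\alpha,y]_R=[m,y]$, where $m=TP_\alpha+iP_\alpha\in\Nc'$. Write $mP_\alpha=\mu P_\alpha$. Then $\mu$ has imaginary part $1$, whereas $m$ is Hermitian on the range of $P_\alpha^\perp$. So $\mu-m$ is invertible on that range, and $\ad m$ is bijective on $P_\alpha\nf_+^p$ and on $\nf_+^pP_\alpha$. Therefore $T$ vanishes on these spaces, and hence on $[D\LL_p,\nf_+^p]$.
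\item For $x,y\in\nf^p_+$ one has $[x,y]_R=2i[x,y]+[Tx,y]+[x,Ty]$. So $T[x,y]=0$.
\item Consider a corner $|\xi\rangle\langle\eta|$ with $\xi\in N$ and $\eta\perp N$. If $\xi$ lies in an element $M\subsetneq N$ of $\Nc$, this corner is the commutator of the corners $|\xi\rangle\langle\zeta|$ and $|\zeta\rangle\langle\eta|$, where $\zeta$ is a unit vector of $N\ominus M$. So $T$ vanishes on it. The same holds, by the first point, if $\xi$ lies in the range of an atom. Vectors of these two kinds span a dense subspace of $N$.\qedhere
\end{itemize}
\end{proof}

\part{Poisson--Lie unitary groups and the restricted Grassmannian}

In Section~5 we show that every Poisson--Lie structure on the groups considered comes from an $r$-matrix, and we apply Theorem~\ref{classification}. In Section~6 we pass to the restricted Grassmannian.

\section{Poisson--Lie structures on unitary groups}

\subsection{Preliminaries}
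Fix an orthogonal decomposition $\Hc=\Hc_+\oplus\Hc_-$ into infinite-dimensional subspaces, with projections $p_\pm$, and set $d=i(p_+-p_-)$. The restricted unitary group $\U_{\res}(\Hc)$ consists of the unitary operators whose commutator with $d$ is Hilbert--Schmidt. Its Lie algebra $\ug_{\res}$ is the dual of the space $\ug_{1,2}$ of skew-Hermitian operators with trace class diagonal blocks and Hilbert--Schmidt off-diagonal blocks. In this pairing, $\Tr$ means the sum of the traces of the two diagonal blocks. The group $\U_{\res}(\Hc)$ acts smoothly on $\ug_{1,2}$ by conjugation and preserves the pairing \cite{BRT07,GO10}.

Set $\U_p(\Hc)=\U(\Hc)\cap(\Id+\LL_p)$. From now on $G$ is one of the following groups, with Lie algebra $\g$ and predual $\g_*$:
$$
\begin{array}{c|ccc}
G&\U_p(\Hc),\ 1<p<\infty&\U_{\res}(\Hc)&\U(\Hc)\\ \hline
\g&\ug_p&\ug_{\res}&\ug\\
\g_*&\ug_q,\ q=p/(p-1)&\ug_{1,2}&\ug_1
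\end{array}
$$
In each case the inclusions $\ug_1\subset\g_*$ and $\ug_1\subset\g\subset\ug$ are continuous, and $\ug_0$ is dense in $\g_*$.

Let $\mathbb F\subset T^*G$ be the bundle of right translates of $\g_*$. For $\U_p(\Hc)$ it is the whole cotangent bundle. For $\U_{\res}(\Hc)$ it is the bundle used in \cite{Tu20}, where its fiber is written $\LL_{1,2}/\ug_{1,2}$. We trivialize $TG$ and $\mathbb F$ by right translations, and denote by $\partial_w$ the derivative along the right invariant vector field of $w\in\g$. A smooth bivector $\pi$ on $\mathbb F$ is then given by
$$
\pi_g(x,y)=\langle\Pi(g)x,y\rangle,
$$
where $\Pi$ is a smooth map from $G$ to the bounded skew operators $\g_*\to\g$. For an operator $A$ we write $A^g=\Ad_g\circ A\circ\Ad_g^{-1}$.

\begin{definition}[\cite{Tu20}]
The bivector $\pi$ is a \textbf{Poisson--Lie structure} on $G$ if the following conditions hold.
\begin{enumerate}
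\item For closed local sections $\alpha,\beta$ of $\mathbb F$, the form $\de(\pi(\alpha,\beta))$ is a local section of $\mathbb F$.
\item For closed local sections $\alpha,\beta,\gamma$ of $\mathbb F$, the cyclic sum $\operatorname{Jac}(\alpha,\beta,\gamma)$ of $\partial_{\Pi\alpha}\big(\pi(\beta,\gamma)\big)$ vanishes.
\item $\Pi(gh)=\Pi(g)+\Pi(h)^g$ for all $g,h\in G$.
\end{enumerate}
\end{definition}

The last condition says that the multiplication is a Poisson map.

\subsection{The Jacobi identity}
Formula \eqref{jac} below is taken from \cite[Section~5.2]{Tu20}. We recall its proof in order to fix the signs.

\begin{lemma}\label{jacobi}
For any smooth bivector, the value of $\operatorname{Jac}(\alpha,\beta,\gamma)$ at $g$ is a continuous trilinear function of the values $x,y,z\in\g_*$ of the three sections at $g$. Suppose that $\Pi(g)=S^g-R$ on $\ug_1$ for all $g$, where $S,R:\ug_1\to\ug$ are bounded and skew. Then the restriction of this function to $\ug_1$ is $\Phi_{S^g}-\Phi_R$.
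\end{lemma}

\begin{proof}
A section $\alpha$ is closed when
\begin{equation}\label{closed}
\langle\partial_w\alpha,v\rangle-\langle\partial_v\alpha,w\rangle+\langle\alpha,[w,v]\rangle=0,\qquad v,w\in\g .
\end{equation}
By the Leibniz rule,
\begin{equation}\label{leibniz}
\partial_w\big(\pi(\beta,\gamma)\big)=\langle(\partial_w\Pi)\beta,\gamma\rangle-\langle\partial_w\beta,\Pi\gamma\rangle+\langle\partial_w\gamma,\Pi\beta\rangle .
\end{equation}
Take $w=\Pi x$, sum cyclically and use \eqref{closed}. This gives
\begin{equation}\label{jac}
\operatorname{Jac}(\alpha,\beta,\gamma)=\sum_{\mathrm{cyc}}\Big(\langle(\partial_{\Pi x}\Pi)y,z\rangle-\langle[\Pi x,\Pi y],z\rangle\Big),
\end{equation}
which proves the first assertion.

If $\Pi(g)=S^g-R$, then $\langle(\partial_w\Pi)y,z\rangle=\langle w,[y,z]_{S^g}\rangle$. Let $B$ be the symmetric bilinear map such that $B(A,A)=\Phi_A$. The right hand side of \eqref{jac} becomes
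$$
2B(S^g-R,S^g)-B(S^g-R,S^g-R)=\Phi_{S^g}-\Phi_R. \qedhere
$$
\end{proof}

\subsection{Every Poisson--Lie structure is a coboundary}

\begin{definition}
A bounded skew map $\ug_1\to\ug$ is \textbf{admissible} for $\U_p(\Hc)$ if it is bounded from $\ug_1$ to $\ug_p$. It is admissible for $\U_{\res}(\Hc)$ if it extends to a bounded map from $\ug_{1,2}$ to $\ug_{\res}$. It is always admissible for $\U(\Hc)$.
\end{definition}

\begin{theorem}\label{coboundary}
The formula $\Pi(g)=R^g-R$ on $\ug_1$ defines a bijection from the admissible $r$-matrices onto the Poisson--Lie structures on $G$.
\end{theorem}

\begin{proof}
Let $\Pi$ define a Poisson--Lie structure. The cocycle identity gives
$$
\Pi(e^z)=\int_0^1\big((\partial_z\Pi)(\Id)\big)^{e^{tz}}\de t .
$$
So $\Pi(e^z)$ remains bounded when $z$ ranges over a bounded subset of $\g$. In particular $\Pi$ is uniformly bounded on the groups $\U(E)$ with $\dim E=2$.
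\begin{itemize}
\item Let us construct $R$. For $x,y\in\ug(E)$, set
$$
r_E(x,y)=-\int_{\U(E)}\langle\Pi(h)x,y\rangle\,\de h,
$$
where $\de h$ is the normalized Haar measure. Integrating the cocycle identity over $h$, we get
$$
\langle\Pi(g)x,y\rangle=r_E(g^{-1}xg,g^{-1}yg)-r_E(x,y),\qquad g\in\U(E).
$$
There is no non-zero invariant skew bilinear form on $\ug(E)$, so this equation characterizes $r_E$. Hence the $r_E$ are the restrictions of a single skew form $r$ on $\ug_0$.

Two rank one projections $P,P'$ are supported in a common plane, so $|r(iP,iP')|$ is bounded by a constant $C$. The spectral theorem gives $|r(x,y)|\leq C\|x\|_1\|y\|_1$. Thus $r(x,y)=\langle Rx,y\rangle$ for a bounded skew map $R:\ug_1\to\ug$, and no other map can have $\Pi$ as its coboundary.

The cocycle $\Delta(g)=\Pi(g)|_{\ug_1}-(R^g-R)$ vanishes on the normal subgroup $\bigcup_E\U(E)$ of $G$. For $k$ in this subgroup,
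$$
\Delta(g)^k=\Delta(kg)=\Delta(g\cdot g^{-1}kg)=\Delta(g).
$$
So $\Delta(g)$ gives an invariant skew form on each $\ug(E)$, and $\Delta=0$.

\item Let us show that $R$ is an $r$-matrix. Every $x\in\ug_0$ is the value at $g$ of a closed section of $\mathbb F$, namely the differential of $k\mapsto-\Re\Tr xkg^{-1}$. By Lemma~\ref{jacobi}, $\Phi_{R^g}=\Phi_R$ on $\ug_0$. So $\Phi_R$ restricts to an invariant alternating $3$-form on each $\ug(E)$. For $\dim E\geq2$, such forms make up the one-dimensional space $H^3(\U(E),\mathbb R)$, spanned by $\langle[x,y],z\rangle$. The coefficient does not depend on $E$, and \eqref{YB} follows by continuity.

\item Let us show that $R$ is admissible when $G=\U_p(\Hc)$. Given rank one projections $P,P'$, choose a plane $E$ and $g\in\U(E)$ with $g^{-1}Pg=P'$. Then $\Pi(g)(iP)=gR(iP')g^{-1}-R(iP)$, and $gR(iP')g^{-1}-R(iP')$ has rank at most $4$. Hence
$$
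\|R(iP)-R(iP')\|_p\leq C'
$$
for a constant $C'$. It suffices to show that $h=R(iP_0)$ lies in $\ug_p$ for one $P_0$.

Let $P_1,P_2,\dots$ be mutually orthogonal rank one projections, and set $y_n=\frac in(P_1+\dots+P_n)$. Then $\|Ry_n-h\|_p\leq C'$ and $\|y_n\|_q\to0$. Since $\langle Ry_n,y_n\rangle=0$, we get $\langle h,y_n\rangle\to0$. It follows that $\langle R(iP),y_n\rangle\to0$ for every $P$. By skewness, $Ry_n\to0$ in the weak operator topology. The balls of $\LL_p$ are closed in this topology, so $\|h\|_p\leq C'$.

\item Let us show that $R$ is admissible when $G=\U_{\res}(\Hc)$. Take $E=E_+\oplus E_-$ with $0\neq E_\pm\subset\Hc_\pm$. Elements of $\U(E_+)\times\U(E_-)$ are exponentials of block diagonal operators of norm at most $\pi$. So $\Pi$ is bounded on these groups, uniformly in $E$. Let $\bar r_E$ be the average of $r_E$ under $\U(E_+)\times\U(E_-)$. Then $r_E-\bar r_E$ is bounded for the norm of $\ug_{1,2}$, uniformly in $E$.

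By Schur's lemma, $\bar r_E$ is a linear combination of the two forms
$$
\langle[d,x],y\rangle\qquad\text{and}\qquad\Tr(p_+x)\Tr(p_-y)-\Tr(p_-x)\Tr(p_+y).
$$
Evaluating on operators of rank at most two, and using $|\bar r_E(x,y)|\leq C\|x\|_1\|y\|_1$, one bounds the two coefficients uniformly in $E$. Both forms are bounded on $\ug_{1,2}$. Hence so is $r$.

\item Conversely, let $R$ be an admissible $r$-matrix. For $\U_{\res}(\Hc)$ and $\U(\Hc)$, the map $\Pi(g)=R^g-R$ is smooth with values in the bounded operators $\g_*\to\g$. In \eqref{leibniz}, the first term equals $\langle w,[\beta,\gamma]_{R^g}\rangle$. By \eqref{closed}, one has $\langle\partial_w\beta,v\rangle=\langle\partial_v\beta-[v,\beta],w\rangle$, and likewise for $\gamma$. So $\de(\pi(\beta,\gamma))$ is a smooth $\g_*$-valued function, which is condition~(1).

For $\U_p(\Hc)$, condition (1) is automatic. For $x\in\ug_q$ set $x'=g^*xg$. By H\"older's inequality $x'-x\in\ug_1$, and the formula
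$$
\langle\Pi(g)x,y\rangle=\langle R(x'-x),y'\rangle-\langle R(y'-y),x\rangle
$$
extends $R^g-R$ to a bounded operator $\ug_q\to\ug_p$. It is a continuous polynomial in $g-\Id$ and $g^*-\Id$, hence smooth.

In all three cases, conditions (2) and (3) hold on $\ug_1$, the former by Lemma~\ref{jacobi}. They extend to $\g_*$ by density.\qedhere
\end{itemize}
\end{proof}

\subsection{The classification}
We call a Poisson--Lie structure essentially abelian if its $r$-matrix is.

\begin{theorem}\label{main}
\begin{enumerate}
\item Let $1<p<\infty$. The Poisson--Lie structures on $\U_p(\Hc)$ are exactly the coboundaries $\Pi(g)=R^g-R$ of the operators
$$
Rx=\lambda J_\Nc x+\sum_{\alpha,\beta}t_{\alpha\beta}\,\langle x,iP_\alpha\rangle\,iP_\beta ,
$$
where $\lambda\geq0$, $\Nc$ is a maximal nest with atoms $P_\alpha$, and $(t_{\alpha\beta})$ is a real skew-symmetric matrix with $\sup_\alpha\sum_\beta|t_{\alpha\beta}|^p<\infty$.
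\item The essentially abelian Poisson--Lie structures on $\U_{\res}(\Hc)$ and on $\U(\Hc)$ are exactly the coboundaries of the operators $R=\lambda J_\Nc+T$, where $\lambda\geq0$, $\Nc$ is a maximal nest and $T$ is an admissible twist of $\Nc$.
\end{enumerate}
In both cases the structure determines $\lambda$ and the twist, and it determines $\Nc$ if $\lambda>0$.
\end{theorem}

\begin{proof}
The operator $J_\Nc$ is admissible for $\U_p(\Hc)$ by Matsaev's theorem, and for $\U_{\res}(\Hc)$ because $\ug_{1,2}\subset\ug_2\subset\ug_{\res}$. So $\lambda J_\Nc+T$ is admissible if and only if $T$ is. Assertion (2) and the uniqueness statement now follow from Theorems~\ref{coboundary} and~\ref{classification}.

An $r$-matrix admissible for $\U_p(\Hc)$ has compact values, so it is essentially abelian, and the same two Theorems apply. An admissible twist satisfies $T=DT$ by Lemma~\ref{nestlemma}(1), hence $T=TD$ by skewness. It is therefore the same thing as a bounded skew operator from $D\ug_1\simeq\ell^1$ to $D\ug_p\simeq\ell^p$. These are the matrices in (1).
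\end{proof}

\begin{example}\label{standard}
Let $\Hc=L^2(\mathbb S^1,\mathbb C)$, let $\Hc_+$ be the closed span of $\{z^n:n\geq0\}$, and let $\Nc$ consist of $0$, $\Hc$ and the subspaces $z^n\Hc_+$, $n\in\mathbb Z$. The map $J_\Nc+i$ is an isomorphism from $(\ug_2,[\cdot,\cdot]_{J_\Nc})$ onto the Lie algebra $\bg_2^+$ of triangular Hilbert--Schmidt operators with real diagonal. Up to sign, the structure with $\lambda=1$ and $T=0$ is the one constructed in \cite{Tu20}.
\end{example}

\begin{example}
A nest without atoms has no non-zero twist admissible for $\U_p(\Hc)$. For $\U_2(\Hc)$ the dual Lie algebra is then $\nf_+$, which consists of Volterra operators. By Larson's theorem \cite{La85}, the nests of Example~\ref{volterra} are all similar. They give infinitely many Poisson--Lie structures with $\lambda=1$ which are pairwise non-conjugate under $\U(\Hc)$, although their dual Banach Lie algebras are isomorphic.
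\end{example}

\begin{remark}\label{open}
Theorems~\ref{sign} and~\ref{coboundary} hold for all Poisson--Lie structures on $\U_{\res}(\Hc)$ and $\U(\Hc)$. We do not know whether there is an $r$-matrix whose values fail to commute in the Calkin algebra. By Theorem~\ref{main}(2), this is the only possible source of further structures on these two groups.
\end{remark}

\section{Poisson homogeneous structures of the restricted Grassmannian}

We describe all Poisson structures on $\Gr_{\res}(\Hc)=\U_{\res}(\Hc)/(\U(\Hc_+)\times\U(\Hc_-))$ which are homogeneous under a Poisson--Lie structure. We then single out the structure of \cite{Tu20}.

\subsection{The Poisson pencil of an $r$-matrix}
For $W=g\Hc_+\in\Gr_{\res}(\Hc)$, set $d_W=gdg^{-1}$ and
$$
\mf_W=\{x\in\ug_2:xd_W=-d_Wx\}=\Ad_g\mf_{\Hc_+}\subset\ug_{1,2}.
$$
This is the annihilator of the isotropy algebra of $W$, and we identify it with the cotangent space at $W$. For compact Hermitian symmetric spaces and the standard $r$-matrix, the pencil below is due to Khoroshkin, Radul and Rubtsov \cite{KRR93}.

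\begin{theorem}\label{grass}
Endow $\U_{\res}(\Hc)$ with any Poisson--Lie structure, and let $R$ be its $r$-matrix. The Poisson tensors on $\Gr_{\res}(\Hc)$ for which the action of $\U_{\res}(\Hc)$ is a Poisson map are exactly
$$
\pi^s_W(x,y)=s\,\langle[d_W,x],y\rangle-\langle Rx,y\rangle,\qquad x,y\in\mf_W,
$$
where $s\in\mathbb R$.
\end{theorem}

\begin{proof}
\begin{itemize}
\item The pull-back of $x\in\mf_{gW}$ by the action map at $(g,W)$ is the pair $(x,x')$, where $x'=g^{-1}xg\in\mf_W$. So the action is compatible with a bivector $\pi$ if and only if
$$
\pi_{gW}(x,y)=\pi_W(x',y')+\langle Rx',y'\rangle-\langle Rx,y\rangle .
$$
This says that the bivector $\pi+\langle R\,\cdot,\cdot\rangle$ is invariant. By Schur's lemma, applied to the groups $\U(E_+)\times\U(E_-)$, a continuous invariant skew form on $\mf_{\Hc_+}$ is a multiple of $\langle[d,x],y\rangle$. Hence the compatible bivectors are the $\pi^s$.

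\item Let us show that $\pi^s$ satisfies the Jacobi identity. Set $S=s\ad d$. The bivector on $\U_{\res}(\Hc)$ given by $S^g-R$ projects onto $\pi^s$ under $g\mapsto W=g\Hc_+$. Differentials of local functions on $\Gr_{\res}(\Hc)$ pull back to closed sections of $\mathbb F$ with values in $\mf_W$. By Lemma~\ref{jacobi} and continuity, it suffices to check that $\Phi_{S^g}$ and $\Phi_R$ vanish on $\mf_W$.

The operator $S^g=s\ad d_W$ preserves $\mf_W$, and $\Phi_R(x,y,z)=c\langle[x,y],z\rangle$. So both forms are sums of traces of products of three elements of $\mf_W$. Such a product anticommutes with $d_W$ and has trace zero.\qedhere
\end{itemize}
\end{proof}

If $R=\lambda J_\Nc$ and $\Hc_+\in\Nc$, then $R=\frac\lambda2\ad d$ on $\mf_{\Hc_+}$. So $\pi^{\lambda/2}$ vanishes at $\Hc_+$, and it is the quotient of the Poisson--Lie structure. For the nest of Example~\ref{standard} this is, up to sign, the Bruhat-Poisson structure of \cite{Tu20}.

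\subsection{The structure related to the KdV hierarchy}
Let $\Hc=L^2(\mathbb S^1,\mathbb C)$ be polarized as in Example~\ref{standard}. The group $\U_{\res}(\Hc)$ contains the shift $f\mapsto zf$, whose powers generate the flows of \cite{SW85}. It also contains the rotations of the circle, which rescale the times of the hierarchy.

\begin{corollary}
Consider an essentially abelian Poisson--Lie structure on $\U_{\res}(\Hc)$ with $c\neq0$, invariant under conjugation by the shift and by the rotations. Up to a non-zero real factor and a diagonal twist, it is the structure of \cite{Tu20}.
\end{corollary}

\begin{proof}
By the uniqueness statement of Theorem~\ref{main}, the shift and the rotations permute the elements of $\Nc$. An order automorphism of finite order of a chain is the identity. So each $N\in\Nc$ is invariant under the rotations of finite order, and by strong continuity under all rotations. Hence $N$ is spanned by monomials $z^n$.

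Being maximal, $\Nc$ is the nest of a total order on $\mathbb Z$. This order is invariant under translations, so it is the usual order or its opposite. Reversing the order changes the sign of $J_\Nc$, and in both cases $\Nc'$ is the algebra of diagonal operators.
\end{proof}

\end{document}
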